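# A short proof of the reduction theorem for $G$-ordinary crystalline representations

Claude

*Autonomous unpublished manuscript*

**Abstract**

Kisin's integral version of $D_{\mathrm{cris}}$ sends the lattices in a germ of crystalline representations with $G$-structure $V$ to lattices in $D_{\mathrm{cris}}(V)$. For $V$ abelian and ordinary, Peche Irissarry proved that this map is the Iwasawa retraction onto a Levi subgroup. We give a short proof, which uses neither Harder–Narasimhan theory for Kisin modules nor buildings. The relevant unipotent elements do not commute with the Galois action, but they act on Kisin modules after base change to $A_{\inf}[\frac1p]$, and this action specializes to the identity. The same argument removes the hypothesis that $V$ is abelian.

## Contents

1. Introduction
2. Preliminaries
3. Specialization of linear maps
4. The reduction map
5. The general ordinary case

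# 1 Introduction

## 1.1 The problem

When a Shimura variety has good reduction at $p$, an isogeny class of CM points reduces into an isogeny class of the special fibre. The component at $p$ of this map leads to the following local question, studied by Peche Irissarry in [14].

Let $G$ be a reductive group over $\mathbb Z_p$, let $V$ be a germ of crystalline representations with $G$-structure, and put $D=D_{\mathrm{cris}}\circ V$. The lattices with $G$-structure in $V$ form a set $\mathcal L(V)=G(\mathbb Q_p)/G(\mathbb Z_p)$, and Kisin's functor turns each of them into a lattice in $D$. One wants to compute the resulting map
$$\mathrm{red}:\mathcal L(V)\to\mathcal L(D).$$

Let $P=U\rtimes M$ be the stabilizer of the Fargues filtration of $V$. The main theorem of [14] says that, for $V$ abelian and ordinary, red is the retraction
$$G(\mathbb Q_p)/G(\mathbb Z_p)\twoheadrightarrow M(\mathbb Q_p)/M(\mathbb Z_p)$$
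whose fibres are the orbits of $U(\mathbb Q_p)$. The difficult part is the invariance under $U(\mathbb Q_p)$. This group does not act by automorphisms of $V$, and one cannot simply pass to graded pieces, because Kisin's functor is not exact.

The closest earlier work is the following.

- The proof in [14] builds a Harder–Narasimhan theory for Kisin modules. It combines this with a tensor product theorem, geometric reductivity and an extension theorem for torsors to lift the slope filtration to Kisin modules with $G$-structure. It concludes with a contracting operator on the Bruhat–Tits building and Wintenberger's functor [18]. We know of no other proof. Cornut and Peche Irissarry [5] later developed Harder–Narasimhan filtrations for Breuil–Kisin–Fargues modules.

- For $\mu$-ordinary $p$-divisible groups with additional structure, the slope filtration was lifted by Moonen [13] and by Shankar and Zhou [16].

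- The description of the target of red follows from the Hodge–Newton decomposition of Katz [7] and Kottwitz [11]. See also Wortmann [19, §7].

- It is known that ordinary objects acquire unipotent automorphisms over a complete algebraically closed field. For $p$-divisible groups, compare Caraiani and Scholze [3, §4.2]. In general, this can be read from Fargues' classification of Breuil–Kisin–Fargues modules [1, Theorem 4.28], since $P(\mathbb Q_p)$ fixes the corresponding point of the $B_{\mathrm{dR}}^+$-Grassmannian (see for instance [17, §1.3]).

The last phenomenon is the idea behind our proof. We will establish directly the small part of it that we need.

## 1.2 The results

Write $\mathcal L(D,\mathbf t_{\mathrm H}^\iota(D))$ for the set of lattices in $D$ on which Frobenius has the relative position prescribed by the Hodge filtration. We give a new proof of the following theorem.

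**Theorem 1.1** ([14, Theorems 1.1, 1.6 and 5.15]). *Let $V$ be an abelian ordinary germ with $G$-structure. The stabilizer of its Fargues filtration has a Levi decomposition $U\rtimes M$ with $M(\mathbb Q_p)=\mathrm{Aut}^\otimes(V)$, and* red *induces an $M(\mathbb Q_p)$-equivariant bijection*
$$U(\mathbb Q_p)\backslash\mathcal L(V)\simeq\mathcal L(D,\mathbf t_{\mathrm H}^\iota(D)).$$

There is no restriction on $p$ or on the Hodge type. The key statement, Corollary 3.4, involves no reductive group.

**Proposition 1.2.** *Let $X$ be a crystalline representation and $N\subset\mathrm{End}(X)$ a subrepresentation with Hodge weights $\le0$ and nonzero slopes. Let $g\in\mathrm{GL}(X)$ satisfy $g^{\pm1}\in1+N$. If $\Lambda$ and $g\Lambda$ are Galois stable lattices, then $D_{\mathrm{cris}}(g\Lambda)=D_{\mathrm{cris}}(\Lambda)$.*

The model case is $X=\mathbb Q_p(1)\oplus\mathbb Q_p$. There it expresses the fact that a homomorphism $\mathbb Q_p/\mathbb Z_p\to\mu_{p^\infty}$ over $\mathcal O_{\mathbb C_p}$ vanishes on the special fibre. In general, it comes down to the implication $|z|^p\le\max(1,|z|)\Rightarrow|z|\le1$.

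In section 4 we apply Proposition 1.2 to the elements of $U(\mathbb Q_p)$. We also compute the reduction of one lattice and determine the target. This proves [14, Theorem 5.15], in which the germ is given in a normal form that we call standard. Apart from basic properties of $D_{\mathrm{cris}}$, the only inputs from $p$-adic Hodge theory are the theorems of Kisin and Liu that define red. No result of [14] is used.

In section 5 we check that every abelian ordinary germ is isomorphic to a standard one. We also go further and prove the following (Theorem 5.3).

**Theorem 1.3.** *For every ordinary germ with $G$-structure, abelian or not,* red *induces a bijection $U(\mathbb Q_p)\backslash\mathcal L(V)\simeq\mathcal L(D,\mathbf t_{\mathrm H}^\iota(D))$.*

In this generality, [14, Theorem 4.32] gives the factorization through the quotient but not its bijectivity.

# 2 Preliminaries

Let $\mathbb F$ be an algebraically closed field of characteristic $p$. Put $W=W(\mathbb F)$ and $K_0=W[\frac1p]$, with Frobenius $\sigma$. The letter $K$ denotes a finite extension of $K_0$ inside a fixed algebraic closure $\overline K_0$, whose completion is $C$.

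## 2.1 Crystalline representations

The covariant functor $D_{\mathrm{cris}}$ is an exact $\otimes$-equivalence from crystalline representations of $\mathrm{Gal}_K$ to weakly admissible filtered isocrystals [4]. The *Hodge weights* of $X$ are the jumps of the Hodge filtration of $D_{\mathrm{cris}}(X)$, and the *slopes* of $X$ are those of its Frobenius. Thus $\mathbb Q_p(1)$ has Hodge weight $-1$ and slope $-1$. We write $t_{\mathrm H}$ and $t_{\mathrm N}$ for the sums of the Hodge weights and of the slopes. Two remarks will be useful.

(a) If all Hodge weights and all slopes of $X$ are $0$, then $X$ is trivial. Indeed, $D_{\mathrm{cris}}(X)$ is then a sum of unit objects, because $\mathbb F$ is algebraically closed.

(b) The *Fargues filtration* of $X$ is its Harder–Narasimhan filtration for the function $-t_{\mathrm H}/\dim=-t_{\mathrm N}/\dim$. A representation with a single slope is semistable for this function. So if $X$ has an increasing filtration by subrepresentations $X_{\le\lambda}$ with $\mathrm{gr}_\lambda X$ purely of slope $\lambda$, then this is its Fargues filtration, up to the indexing.

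## 2.2 Kisin's functor

Let $C^\flat$ be the tilt of $C$, a perfect valued field of characteristic $p$ with residue field $\mathbb F$. Put
$$A=A_{\inf}=W(\mathcal O_{C^\flat})\ \subset\ \tilde A=W(C^\flat),$$
with Frobenius $\varphi$. Teichmüller expansions show that $A[\frac1p]\cap\tilde A=A$. The residue map induces a morphism of $W$-algebras $A\to W$ compatible with Frobenius.

Choose a uniformizer $\pi$ of $K$, with Eisenstein polynomial $E$, and a system $\pi^\flat\in\mathcal O_{C^\flat}$ of $p$-power roots of $\pi$. Embed $\mathfrak S=W[[u]]$ in $A$ as a $W$-algebra by $u\mapsto[\pi^\flat]$. The composite $\mathfrak S\to A\to W$ is reduction modulo $u$. We map $\mathfrak S$ to $K$ by $u\mapsto\pi$.

**Theorem 2.1** (Kisin [8], [9, Theorem 1.2.1]). *There is a faithful $\mathbb Z_p$-linear $\otimes$-functor $\Lambda\mapsto\mathfrak M=\mathfrak M(\Lambda)$ from stable lattices $\Lambda$ in crystalline representations $X$ of $\mathrm{Gal}_K$ to finite free $\mathfrak S$-modules with an isomorphism $\varphi_{\mathfrak M}:\varphi^*\mathfrak M[\frac1E]\to\mathfrak M[\frac1E]$. It comes with the following functorial $\otimes$-isomorphisms:*

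1. *$(\mathfrak M/u\mathfrak M)[\frac1p]\simeq D_{\mathrm{cris}}(X)$, compatible with Frobenius;*
2. *$\varphi^*\mathfrak M\otimes_{\mathfrak S}K\simeq D_{\mathrm{cris}}(X)\otimes_{K_0}K$, under which $\mathrm{Fil}^i$ is spanned by the image of $\varphi^*\mathfrak M\cap\varphi_{\mathfrak M}^{-1}(E^i\mathfrak M)$;*
3. *$\mathfrak M\otimes_{\mathfrak S}\tilde A\simeq\Lambda\otimes_{\mathbb Z_p}\tilde A$, under which Frobenius becomes $1\otimes\varphi$.*

Kisin states (3) over the subring $\mathcal O_{\widehat{\mathcal E^{\mathrm{ur}}}}$ of $\tilde A$. We write $D_{\mathrm{cris}}(\Lambda)$ for the image of $\mathfrak M/u\mathfrak M$ in $D_{\mathrm{cris}}(X)$. By Liu [12, §§3.2 and 4], this lattice is independent of $\pi^\flat$ and does not change when $K$ is enlarged.

## 2.3 Germs and lattices with $G$-structure

Let $G$ be a reductive group over $\mathbb Z_p$, with connected fibres, and let $(T,B)$ be a Borel pair over $\mathbb Z_p$. These groups split over $W$, and $\sigma$ acts on $X_*(T)$ preserving the dominant cone. We write $\mu^\#$ for the average of the $\sigma$-orbit of a cocharacter $\mu$. We use the same letter for a representation and its underlying module.

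A *germ with $G$-structure* $V$ is given by a continuous morphism $\rho:\mathrm{Gal}_K\to G(\mathbb Q_p)$, taken up to enlarging $K$, such that $V(\tau)=\tau\circ\rho$ is crystalline for all $\tau\in\mathrm{Rep}_{\mathbb Q_p}G$. Up to isomorphism, these are the germs of [14] that contain a lattice. Conjugating $\rho$ by $G(\mathbb Q_p)$ gives an isomorphic germ. The germ is *abelian* if $\rho$ has commutative image for large $K$.

If $\rho$ factors through a closed subgroup $H$, then $\tau\circ\rho$ is crystalline for every representation $\tau$ of $H$, since $\tau$ is a subquotient of a representation of $G$.

Put $D=D_{\mathrm{cris}}\circ V$. Over $\overline K_0$, its fibre functor is isomorphic to the forgetful one. In characteristic $0$, an exact $\otimes$-filtration of the forgetful functor is split by a cocharacter, unique up to conjugation by the stabilizer of the filtration [15, IV.2]. So the Hodge filtration determines a dominant $\mu\in X_*(T)$, the *Hodge type*. Here $\mathrm{Fil}^i$ corresponds to the weights $\ge i$. For a torus, the splitting is unique and we call it the *Hodge cocharacter*. Likewise, the slope grading determines a dominant element of $X_*(T)_{\mathbb Q}$. The germ is *ordinary* if this element is $\mu^\#$.

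The lattices in $V$ are the families $gx_0:\tau\mapsto\tau(g)\tau$, indexed by $\tau\in\mathrm{Rep}_{\mathbb Z_p}G$, with $g\in G(\mathbb Q_p)$. They form the set $\mathcal L(V)=G(\mathbb Q_p)/G(\mathbb Z_p)$. Each $x\in\mathcal L(V)$ has an open stabilizer, so it is Galois stable for large $K$, and we put
$$\mathrm{red}(x)(\tau)=D_{\mathrm{cris}}(x(\tau))\subset D(\tau).$$

Suppose that we have a $\otimes$-isomorphism $D(\tau)\simeq\tau\otimes K_0$. Frobenius then becomes $b\sigma$ for some $b\in G(K_0)$. Put $y_0(\tau)=\tau\otimes W$. The sets of lattices in $D$ considered in [14, §4.3.1] are $\mathcal L(D)=G(K_0)y_0$ and
$$\mathcal L(D,\mathbf t_{\mathrm H}^\iota(D))=\{gy_0\mid g^{-1}b\sigma(g)\in G(W)\mu(p)G(W)\}.$$
They do not depend on the chosen isomorphism. We do not assume that such an isomorphism exists, nor that $\mathrm{red}(x)\in\mathcal L(D)$. Both facts will come out of the proof.

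## 2.4 The groups attached to a dominant cocharacter

Let $\mu\in X_*(T)$ be dominant and put $\nu=\mu^\#$. Fix $s\ge1$ such that $\sigma^s$ acts trivially on $X_*(T)$. The cocharacter $s\nu$ is defined over $\mathbb Z_p$, and hence so are the following subgroups:

- its centralizer $M$, and the maximal central torus $S$ of $M$;
- the unipotent groups $U$ and $U^+$ whose roots satisfy $\langle\alpha,\nu\rangle<0$ and $\langle\alpha,\nu\rangle>0$ respectively;
- the parabolic subgroups $P=UM$ and $P^+=MU^+$.

We write $\mathfrak g,\mathfrak m,\mathfrak u,\mathfrak u^+$ for the Lie algebras. For a representation $\tau$, let $\tau_\lambda$ be the weight spaces of $\nu$. Then $P$ is the stabilizer of the filtrations $(\tau_{\le\lambda})_\lambda$. Note that $P^+$ contains $B$, while $P$ contains the opposite Borel subgroup $B^-$.

All the $\sigma^i\mu$ are dominant. So for a given root $\alpha$, the numbers $\langle\alpha,\sigma^i\mu\rangle$ are all $\ge0$ or all $\le0$, and their average is $\langle\alpha,\nu\rangle$. Hence
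$$\text{the weights of }\mu\text{ are }\le0\text{ on }\mathfrak u,\quad=0\text{ on }\mathfrak m,\quad\ge0\text{ on }\mathfrak u^+.\tag{2.1}$$
In particular, $\mu$ is central in $M$. Let $\delta:P\to\mathbb G_m$ be the determinant of the action on $\mathfrak u$. It is defined over $\mathbb Z_p$, so we may put $a=\langle\delta,\mu\rangle=\langle\delta,\nu\rangle$.

**Lemma 2.2.** *If $\mu'\in X_*(T)$ is a Weyl conjugate of $\mu$ and $\langle\delta,\mu'\rangle\le a$, then $\mu'=\mu$.*

*Proof.* By (2.1), $a$ is the sum of all the negative weights of $\mu$ on $\mathfrak g$. The same is then true for $\mu'$. The inequality therefore forces $\langle\alpha,\mu'\rangle\ge0$ for every root $\alpha$ that does not occur in $\mathfrak u$. No positive root occurs in $\mathfrak u$, so $\mu'$ is dominant and equals $\mu$. □

We freely use the Iwasawa, Cartan and Bruhat decompositions. We also use Lang's theorem: for $H$ reductive over $\mathbb Z_p$, the map $k\mapsto k^{-1}\sigma(k)$ is surjective on $H(W)$.

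# 3 Specialization of linear maps

In this section $K$ and $\pi^\flat$ are fixed, and all representations are crystalline. For a stable lattice $\Lambda\subset X$, Theorem 2.1(3) lets us define
$$\mathfrak N(X)=\mathfrak M(\Lambda)\otimes_{\mathfrak S}A[\tfrac1p]\ \subset\ X\otimes_{\mathbb Z_p}\tilde A.$$
This does not depend on $\Lambda$, since any two lattices are commensurable. By Theorem 2.1(1), we have $\mathfrak N(X)\otimes_AW=D_{\mathrm{cris}}(X)$.

**Definition.** A $\mathbb Q_p$-linear map $f:X\to Y$, not necessarily Galois equivariant, is *regular* if $f\otimes1$ sends $\mathfrak N(X)$ into $\mathfrak N(Y)$. Its *specialization*
$$\mathrm{sp}(f):D_{\mathrm{cris}}(X)\to D_{\mathrm{cris}}(Y)$$
is then obtained by base change along $A\to W$.

The map $\mathrm{sp}(f)$ commutes with Frobenius, because $f\otimes1$ does. Specialization respects sums and composition. An equivariant map $f$ is regular, with $\mathrm{sp}(f)=D_{\mathrm{cris}}(f)$.

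**Lemma 3.1.** *Let $f:X\to Y$ be regular, and let $\Lambda\subset X$ and $\Lambda'\subset Y$ be stable lattices with $f(\Lambda)\subset\Lambda'$. Then $\mathrm{sp}(f)$ sends $D_{\mathrm{cris}}(\Lambda)$ into $D_{\mathrm{cris}}(\Lambda')$.*

*Proof.* Since $\mathfrak M(\Lambda)$ is free and $A[\frac1p]\cap\tilde A=A$, we have
$$\mathfrak M(\Lambda)\otimes_{\mathfrak S}A=\mathfrak N(X)\cap(\Lambda\otimes\tilde A),$$
and similarly for $\Lambda'$. So $f\otimes1$ sends $\mathfrak M(\Lambda)\otimes A$ into $\mathfrak M(\Lambda')\otimes A$. Now apply $-\otimes_AW$. □

To produce regular maps we use a classical estimate, which goes back to Fontaine [6]. Compare also [1, Lemma 4.26].

**Lemma 3.2.** *Let $Q$ be an $r\times r$ matrix over $A$. If $z\in\tilde A^r$ satisfies $\varphi(z)-Qz\in A^r$, then $z\in A^r$.*

*Proof.* Let $\bar z\in(C^\flat)^r$ be the reduction of $z$ modulo $p$. Its sup norm satisfies $|\bar z|^p\le\max(1,|\bar z|)$, so $|\bar z|\le1$. Thus $z=z_0+pz_1$ with $z_0\in A^r$ and $z_1\in\tilde A^r$. Then $\varphi(z_1)-Qz_1$ lies in $p^{-1}A^r\cap\tilde A^r=A^r$, and we can repeat the argument with $z_1$. We obtain $z\in A^r+p^i\tilde A^r$ for all $i$. So all the Witt coordinates of $z$ lie in $\mathcal O_{C^\flat}$. □

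**Proposition 3.3.** *Let $N\subset\mathrm{Hom}(X,Y)$ be a subrepresentation with Hodge weights $\le0$. Then every $f\in N$ is regular. If moreover $0$ is not a slope of $N$, then $\mathrm{sp}(f)=0$.*

*Proof.* Choose a stable lattice of $N$ containing $f$, and a basis of its Kisin module $\mathfrak M$. Let $Q$ be the matrix of $\varphi_{\mathfrak M}^{-1}$. By Theorem 2.1(2), the elementary divisors of $\varphi_{\mathfrak M}$ over the discrete valuation ring $\mathfrak S_{(E)}$ are the $E^h$, where $h$ runs through the Hodge weights of $N$. These are $\le0$, so $Q$ has entries in $\mathfrak S_{(E)}\cap\mathfrak S[\frac1E]=\mathfrak S$.

Let $z\in\tilde A^r$ be the coordinates of $f$ in $\mathfrak M\otimes\tilde A$. As $f$ is fixed by Frobenius, we have $\varphi(z)=Qz$. Lemma 3.2 gives $z\in A^r$, so $f\in\mathfrak N(N)$.

The evaluation map $\mathrm{ev}:N\otimes X\to Y$ is equivariant, so it sends $\mathfrak N(N)\otimes\mathfrak N(X)$ into $\mathfrak N(Y)$. Hence $f$ is regular, and
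$$\mathrm{sp}(f)=D_{\mathrm{cris}}(\mathrm{ev})(f_0\otimes-),$$
where $f_0$ is the image of $f$ in $D_{\mathrm{cris}}(N)$. The equation $\varphi(z)=Qz$, read in $W^r$, says that $f_0$ is fixed by Frobenius. If $0$ is not a slope of $N$, this forces $f_0=0$. □

**Corollary 3.4.** *Let $N\subset\mathrm{End}(X)$ be a subrepresentation with Hodge weights $\le0$ and nonzero slopes, and let $g\in\mathrm{GL}(X)$ satisfy $g^{\pm1}\in1+N$. If $\Lambda$ and $g\Lambda$ are stable lattices, then $D_{\mathrm{cris}}(g\Lambda)=D_{\mathrm{cris}}(\Lambda)$.*

*Proof.* By Proposition 3.3, both $g$ and $g^{-1}$ are regular and specialize to the identity. Lemma 3.1 gives the two inclusions. □

# 4 The reduction map

## 4.1 The base point

We first treat tori. The following computation is well known; see [18] and [10, §4] for related statements.

**Lemma 4.1.** *Let $H$ be a torus over $\mathbb Z_p$ and let $\rho:\mathrm{Gal}_K\to H(\mathbb Z_p)$ be crystalline, with Hodge cocharacter $\mu$. There is a $\otimes$-isomorphism $D_{\mathrm{cris}}(\tau\circ\rho)\simeq\tau\otimes W$, functorial in $\tau\in\mathrm{Rep}_{\mathbb Z_p}H$, under which Frobenius is $\mu(p)\sigma$. The slope grading is the grading by $\mu^\#$.*

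*Proof.* Exact sequences in $\mathrm{Rep}_{\mathbb Z_p}H$ split, so the faithful $\otimes$-functor $\tau\mapsto\mathfrak M(\tau\circ\rho)$ is exact. Such a functor is the twist of $\tau\mapsto\tau\otimes\mathfrak S$ by an $H$-torsor [2]. This torsor is trivial, since $H$ is split over the local ring $\mathfrak S$. So we may identify $\mathfrak M(\tau\circ\rho)$ with $\tau\otimes\mathfrak S$, and then $\varphi_{\mathfrak M}$ is given by an element $c\in H(\mathfrak S[\frac1E])$.

As $\mathfrak S[\frac1E]^\times=\mathfrak S^\times\times E^{\mathbb Z}$, we can write $c=c_0\,\mu'(E)$ with $c_0\in H(\mathfrak S)$ and $\mu'\in X_*(H)$. By Theorem 2.1(2), $\mathrm{Fil}^i$ is the part of $\tau\otimes K$ on which $\mu'$ has weights $\ge i$. Hence $\mu'=\mu$.

Since $E(0)\in pW^\times$, Frobenius modulo $u$ is $c_1\mu(p)\sigma$ with $c_1\in H(W)$. By Lang's theorem, we can change the trivialization so that $c_1=1$. Finally, $(\mu(p)\sigma)^s=(s\mu^\#)(p)\sigma^s$ whenever $\sigma^s\mu=\mu$, which gives the slopes. □

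We call a germ *standard* if $\rho$ takes values in $T(\mathbb Q_p)$ and its Hodge cocharacter $\mu\in X_*(T)$ is dominant. This is the setting of [14, §5.5], where $T$ and $\mu$ are written $T_0$ and $\mu_x$. For the rest of this section $V$ is standard. We use the notation of §2.4 and put $b=\mu(p)$.

Enlarging $K$, we may assume that $\rho$ takes values in $T(\mathbb Z_p)$. By Lemma 4.1, the Hodge weights and the slopes of any representation of $T$ are the weights of $\mu$ and of $\nu$. So $V$ is ordinary. By §2.1(b), its Fargues filtration is $(\tau_{\le\lambda})_\lambda$. The stabilizer of this filtration is $P$, and $U$ is the group written $U_{\mathcal F_{\mathrm F}}$ in [14].

By (2.1) and §2.1(a), Galois acts trivially on $\mathfrak m$. So $\rho$ is central in $M$, and after enlarging $K$ it takes values in $S(\mathbb Z_p)$. We now trivialize $D$ by applying Lemma 4.1 to $H=S$. Then Frobenius is $b\sigma$ and $\mathrm{red}(x_0)=y_0$.

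For $m\in M(\mathbb Q_p)$, the map $\tau(m)$ commutes with $S$. It is therefore an automorphism of $V(\tau)$. Since the trivialization is functorial for $S$-equivariant maps, the induced automorphism of $D(\tau)=\tau\otimes K_0$ is again $\tau(m)$. Hence
$$\mathrm{red}(mx_0)=my_0\qquad\text{for all }m\in M(\mathbb Q_p).\tag{4.1}$$

## 4.2 The source

For a representation $\tau$ of $G$, let $N_\tau\subset\mathrm{End}(\tau\otimes\mathbb Q_p)$ be the $\mathbb Q_p$-span of the products
$$d\tau(\xi_1)\cdots d\tau(\xi_r),\qquad r\ge1,\quad\xi_i\in\mathfrak u.$$
It is stable under multiplication and under conjugation by $T$. Every $n\in U(\mathbb Q_p)$ is an exponential, so $\tau(n)\in1+N_\tau$. The weights of $T$ on $N_\tau$ are nonempty sums of roots of $U$. So on $N_\tau$ the weights of $\nu$ are $<0$, and those of $\mu$ are $\le0$ by (2.1).

**Proposition 4.2.** *We have $\mathrm{red}(nx)=\mathrm{red}(x)$ for all $n\in U(\mathbb Q_p)$ and $x\in\mathcal L(V)$.*

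*Proof.* Choose $K$ such that $x$ and $nx$ are both Galois stable. For each $\tau$, the space $N_\tau$ is a subrepresentation of $\mathrm{End}(V(\tau))$ with Hodge weights $\le0$ and slopes $<0$. Apply Corollary 3.4 with $g=\tau(n)$ and $\Lambda=x(\tau)$. □

## 4.3 The target

The next proposition can be deduced from [11, Theorem 4.1]. We give a direct proof, which adapts the exterior power argument of [7, §1.6].

**Proposition 4.3.** *We have $\mathcal L(D,\mathbf t_{\mathrm H}^\iota(D))=M(\mathbb Q_p)\,y_0$.*

*Proof.* The inclusion $\supset$ holds because $b$ is central in $M$. Conversely, suppose that
$$h=g^{-1}b\sigma(g)\in G(W)\,b\,G(W).$$
By the Iwasawa decomposition, we may assume that $g=mn^{-1}$ with $m\in M(K_0)$ and $n\in U^+(K_0)$.

Let $d$ be the rank of $\mathfrak u$, let $e$ be a generator of $\bigwedge^d\mathfrak u$, and put $L=\bigwedge^d\mathfrak g\otimes W$. Then $L=We\oplus L'$, where $\nu$ has weight $a$ on $e$ and weights $>a$ on $L'$. The group $P$ acts on $e$ through $\delta$. The group $P^+$ preserves $L'$, and $U^+$ acts trivially on $L/L'$.

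*Step 1: $ne\in L$.* By (2.1), the weights of $\mu$ on $L$ are $\ge a$, so $p^{-a}hL\subset L$. This means that $\phi=p^{-a}b\sigma$ preserves the lattice $gL$. We have $\phi(e)=e$, and $\phi^s=p^{-sa}(s\nu)(p)\sigma^s$ sends $L'$ into $pL'$. Write $ge=\delta(m)e+v$ with $v\in L'[\frac1p]$. Then
$$\sigma^{si}(\delta(m))\,e+\phi^{si}(v)=\phi^{si}(ge)\in gL$$
for all $i\ge0$, and $\phi^{si}(v)\in gL$ for large $i$. As $\sigma$ preserves valuations, we get $me=\delta(m)e\in gL$. Thus $ne\in L$.

*Step 2: $n\in U^+(W)$.* Write $n=kq$ with $k\in G(W)$ and $q\in P(K_0)$, so that $ne=\delta(q)ke$. The vector $ke$ is primitive in $L$, so Step 1 gives $\delta(q)\in W$. The coefficient of $e$ in $ne$ is $1$. Hence the coefficient of $e$ in $ke$ is a unit.

Let $Bw B^-$ be the Bruhat cell containing the reduction $\bar k\in G(\mathbb F)$. Since $B\subset P^+$ and $B^-\subset P$, we have $we\notin L'\otimes\mathbb F$. So $w$ permutes the roots of $U$. It then normalizes $P$, and thus lies in $P$. This shows that $\bar k$ lies in the open cell $U^+\times P\subset G$, and so $k\in U^+(W)P(W)$. As $U^+\cap P=1$, the equality $n=kq$ gives $n\in U^+(W)$.

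*Step 3: $m\in M(\mathbb Q_p)M(W)$.* We may now assume that $g=m$, so $h=b\,m^{-1}\sigma(m)$. By the Cartan decomposition of $M$, we have $m^{-1}\sigma(m)\in M(W)\chi(p)M(W)$ for some $\chi\in X_*(T)$. Since $b$ is central in $M$, we get $h\in G(W)(\mu+\chi)(p)G(W)$. So $\mu+\chi$ is a Weyl conjugate of $\mu$.

On the other hand, $\langle\delta,\chi\rangle$ is the valuation of $\delta(m)^{-1}\sigma(\delta(m))$, which is $0$. Lemma 2.2 gives $\chi=0$. By Lang's theorem, $m^{-1}\sigma(m)=k_1^{-1}\sigma(k_1)$ for some $k_1\in M(W)$. Then $mk_1^{-1}$ is fixed by $\sigma$, so it lies in $M(\mathbb Q_p)$. □

## 4.4 The main result

**Theorem 4.4.** *Let $V$ be a standard germ. Then*
$$\mathrm{red}(nmx_0)=my_0\qquad\text{for all }n\in U(\mathbb Q_p),\ m\in M(\mathbb Q_p),$$
*and* red *induces an $M(\mathbb Q_p)$-equivariant bijection*
$$U(\mathbb Q_p)\backslash\mathcal L(V)\ \simeq\ \mathcal L(D,\mathbf t_{\mathrm H}^\iota(D))=M(\mathbb Q_p)/M(\mathbb Z_p).$$

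*Proof.* The formula follows from Proposition 4.2 and (4.1). By the Iwasawa decomposition, every lattice in $V$ has the form $nmx_0$. So red is $U(\mathbb Q_p)$-invariant and $M(\mathbb Q_p)$-equivariant, and its image is $\mathcal L(D,\mathbf t_{\mathrm H}^\iota(D))$ by Proposition 4.3.

Finally, suppose that $my_0=m'y_0$. Then $m^{-1}m'\in M(\mathbb Q_p)\cap G(W)=M(\mathbb Z_p)$, so $mx_0=m'x_0$. Thus each fibre of red is a single $U(\mathbb Q_p)$-orbit. □

*Remark* 1. An automorphism of the $G$-isocrystal $D$ preserves the slope grading, so it lies in $M(K_0)$. It also commutes with $b\sigma$, so it lies in $M(\mathbb Q_p)$. Since $D_{\mathrm{cris}}$ is faithful, we obtain $\mathrm{Aut}^\otimes(V)=\mathrm{Aut}^\otimes(D)=M(\mathbb Q_p)$.

# 5 The general ordinary case

Let $V$ now be any ordinary germ, with Hodge type $\mu$. We keep the notation of §2.4 and write $\mathrm{pr}:P\to M$ for the projection. We will compare $V$ with the graded object of its Fargues filtration.

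## 5.1 The graded germ

**Proposition 5.1.** *After conjugating $\rho$ by an element of $G(\mathbb Q_p)$, the following hold.*

1. *The spaces $\tau_{\le\lambda}$ are subrepresentations of $V(\tau)$, and $D_{\mathrm{cris}}(\tau_{\le\lambda})$ is the part $D(\tau)_{\le\lambda}$ of slopes $\le\lambda$. In particular, $\rho$ takes values in $P(\mathbb Q_p)$, and $P$ is the stabilizer of the Fargues filtration.*
2. *The germ $\overline V=\mathrm{gr}\,V$ defined by $\bar\rho=\mathrm{pr}\circ\rho$ is standard, with Hodge cocharacter $\mu$.*
3. *If $V$ is abelian, then $V\simeq\overline V$.*

*Proof.* 1. Trivialize $D$ over $\overline K_0$ so that the slope grading is given by $\nu$. The stabilizer of the Hodge filtration is parabolic, so it shares a maximal torus with $P$. Change the trivialization by an element of $P(\overline K_0)$ so that this torus becomes $T$. Then $D(\tau)_{\le\lambda}$ still corresponds to $\tau_{\le\lambda}$, and the Hodge filtration is split by a Weyl conjugate $\mu'\in X_*(T)$ of $\mu$.

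The character $\chi=\det\tau_{\le\lambda}$ of $T$ is $\sigma$-invariant, so
$$t_{\mathrm H}(D(\tau)_{\le\lambda})=\langle\chi,\mu'\rangle,\qquad t_{\mathrm N}(D(\tau)_{\le\lambda})=\langle\chi,\nu\rangle=\langle\chi,\mu\rangle.$$
For the part of $D(\mathfrak g)$ of negative slopes, we have $\chi=\delta$, and weak admissibility gives $\langle\delta,\mu'\rangle\le a$. By Lemma 2.2, $\mu'=\mu$. Hence $t_{\mathrm H}=t_{\mathrm N}$ on every $D(\tau)_{\le\lambda}$. These subobjects are therefore weakly admissible and come from subrepresentations of $V(\tau)$.

These subrepresentations form an exact $\otimes$-filtration. It is split by a fractional cocharacter $\nu'$ defined over $\mathbb Q_p$. After conjugating $\rho$, we may assume that $\nu'$ is a dominant element of $X_*(T)_{\mathbb Q}$. The comparison isomorphism $V\otimes B_{\mathrm{dR}}\simeq D\otimes B_{\mathrm{dR}}$ is an element of $G(B_{\mathrm{dR}})$ that carries the filtration defined by $\nu'$ to the one defined by $\nu$. So $\nu'$ and $\nu$ are conjugate over this field. Both are dominant, so they are equal. The last assertion follows from §2.1(b).

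2. We have $D_{\mathrm{cris}}\circ\overline V=\mathrm{gr}\,D$. In the trivialization above, its Hodge filtration is split by $\mu$ and its slope grading is given by $\nu$. By §2.1(a), $\bar\rho$ acts trivially on $\mathfrak m$. So $\bar\rho$ is central in $M$, and in particular takes values in $T(\mathbb Q_p)$. Its Hodge cocharacter $\mu''\in X_*(T)$ is a Weyl conjugate of $\mu$. Computing $t_{\mathrm H}$ of $\mathfrak u$ in two ways gives $\langle\delta,\mu''\rangle=a$, so $\mu''=\mu$ by Lemma 2.2.

3. Enlarge $K$ so that the Zariski closure $H$ of the image of $\rho$ is connected, commutative and contained in $SU$. The Lie algebra of $H\cap U$ is a trivial subrepresentation of $\mathfrak u\otimes\mathbb Q_p$, which has negative slopes. So $H\cap U=1$. Then $H$ and $\mathrm{pr}(H)$ are maximal tori of the solvable group $HU$, and are therefore conjugate under $U(\mathbb Q_p)$. This conjugation takes $\rho$ to $\bar\rho$. □

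Theorem 1.1 follows from parts (2) and (3), Theorem 4.4 and Remark 1.

## 5.2 Comparison of the reduction maps

The germs $V$ and $\overline V$ have the same underlying vector spaces, so $\mathcal L(V)=\mathcal L(\overline V)$. The slope decomposition gives an isomorphism of $G$-isocrystals
$$\theta:D_{\mathrm{cris}}\circ\overline V=\mathrm{gr}\,D\ \xrightarrow{\ \sim\ }\ D.$$

**Proposition 5.2.** *We have $\mathrm{red}_V=\theta\circ\mathrm{red}_{\overline V}$.*

*Proof.* Fix $x\in\mathcal L(V)$. Enlarge $K$ so that $x$ is stable under $\rho$ and $\bar\rho$, and so that $\rho$ takes values in $SU$. By Lemma 3.1, it suffices to show, for each $\tau$, that the identity map $j:\overline V(\tau)\to V(\tau)$ and its inverse are regular, and that $\mathrm{sp}(j)=\theta$.

Every representation of $SU$ is an iterated extension of representations on which $U$ acts trivially, and on these Galois acts through $\bar\rho$. So the Hodge weights of a representation of $SU$ are the weights of $\mu$ on it.

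Let $j_\lambda:\tau_\lambda\to\tau_{\le\lambda}$ be the inclusion, viewed as a map from a summand of $\overline V(\tau)$ to a subrepresentation of $V(\tau)$. Galois acts on $\mathrm{Hom}(\tau_\lambda,\tau_{\le\lambda})$ through the action
$$g\cdot f=\tau(g)\,f\,\tau(\mathrm{pr}\,g)^{-1}$$
of $SU$. The subspace $(\mathbb Q_p+N_\tau)j_\lambda$ is stable under this action, and the weights of $\mu$ on it are $\le0$ by §4.2. So $j_\lambda$ is regular by Proposition 3.3.

The map $j_\lambda$ is a section of the equivariant projection $\tau_{\le\lambda}\to\tau_\lambda$. Hence $\mathrm{sp}(j_\lambda)$ is a Frobenius equivariant section of $D(\tau)_{\le\lambda}\to\mathrm{gr}_\lambda D(\tau)$. There is only one such section, namely the one given by the slope decomposition. Summing over $\lambda$, we find that $j$ is regular and $\mathrm{sp}(j)=\theta$.

Similarly, $j^{-1}$ lies in the subspace $\mathbb Q_p+N_\tau$ of $\mathrm{Hom}(V(\tau),\overline V(\tau))$. This subspace is stable under the action $g\cdot f=\tau(\mathrm{pr}\,g)f\tau(g)^{-1}$, and the weights of $\mu$ on it are $\le0$. So $j^{-1}$ is regular too. □

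We let $M(\mathbb Q_p)=\mathrm{Aut}^\otimes(\overline V)$ act on $D$ through $\theta$.

**Theorem 5.3.** *Let $V$ be an ordinary germ with $G$-structure, and let $U$ be the unipotent radical of the stabilizer of its Fargues filtration. Then* red *induces an $M(\mathbb Q_p)$-equivariant bijection*
$$U(\mathbb Q_p)\backslash\mathcal L(V)\simeq\mathcal L(D,\mathbf t_{\mathrm H}^\iota(D)).$$

*Proof.* The germs $V$ and $\overline V$ have the same Hodge type, so $\theta$ identifies the target sets attached to them. The claim follows from Proposition 5.2 and from Theorem 4.4 applied to $\overline V$. □
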